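\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\LT}{lt}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Centers of IHOEs]
{Centers of iterated Hopf Ore extensions\\ via Wedderburn's factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 16S36; 16R20}
\keywords{Hopf Ore extension; positive characteristic; center; PI-degree;
antipode; Nakayama automorphism}

\begin{abstract}
A short proof is given of the theorem of Brown and Zhang on the center,
PI-degree, antipode and Nakayama automorphism of an iterated Hopf Ore
extension in characteristic $p$. Using the Cayley--Hamilton theorem and
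Wedderburn's method of factoring polynomials over a division ring, we
construct central elements whose leading terms are $p$-power powers of the
generators. The algebra is therefore free of $p$-power rank over a central
polynomial subalgebra, which settles the center and the PI-degree together,
without any PI theory.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
Fix a field $\Bbbk$ of characteristic $p>0$. Jacobson \cite{Ja} showed that
enveloping algebras of finite dimensional Lie algebras over $\Bbbk$ are finite
over their centers, by attaching to each generator $x$ a central element with
leading term $x^{p^e}$. Brown and Zhang proved the corresponding finiteness
theorem for \emph{iterated Hopf Ore extensions}, or IHOEs (Definition
\ref{def}), by less direct means. Our purpose is to give a simpler proof of
their main theorem \cite[Theorem 0.1]{BZ2}, in the following form.

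\begin{theorem}\label{main}
Let $n\geq 1$ and let $H$ be an $n$-step IHOE over $\Bbbk$.
\begin{enumerate}
\item[(1)] {\rm (Corollary \ref{center})} The center $Z(H)$ is an affine normal
domain, and $H$ is a finite $Z(H)$-module.
\item[(2)] {\rm (Corollary \ref{pideg})} $H$ has PI-degree $p^r$ for some
$r\geq 0$.
\item[(3)] {\rm (Theorem \ref{orders})} The antipode $S$ and the Nakayama
automorphism $\nu$ of $H$ satisfy $S^{2p^{n-1}}=\id$ and $\nu^{p^n}=\id$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 0.1]{BZ2} the field is algebraically closed, and the exponents
in (3) are $4p^{n-1}$ and $2p^n$.

\subsection{}
Parts (1) and (2) both follow from the existence of central elements like
Jacobson's.

\begin{theorem}[Proposition \ref{hopf} and Theorem \ref{free}]\label{main2}
Let $H$ be an IHOE over $\Bbbk$ with Ore variables $x_1,\dots,x_n$. There are
central elements $z_1,\dots,z_n$ with lexicographic leading terms
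$x_1^{p^{e_1}},\dots,x_n^{p^{e_n}}$, for some $e_i\geq 0$, and $H$ is free of rank
$p^{e_1+\dots+e_n}$ over the polynomial algebra $\Bbbk[z_1,\dots,z_n]$.
\end{theorem}

The idea can be seen when $n=2$ and $[x_2,x_1]=x_1$. The elements
$x_2+j=x_1^{-j}x_2x_1^{j}$ are conjugates of $x_2$ in the quotient division
ring, and
$$\prod_{j=0}^{p-1}(t-x_2-j)=t^p-t-(x_2^p-x_2)$$
has central coefficients. In general we find, for each nonzero $h\in H$,
conjugates $h_1,\dots,h_m$ of $h$ such that $(t-h_m)\cdots(t-h_1)\in Z(H)[t]$.
Conjugation does not change leading terms, so the binomial theorem picks out a
coefficient of the required form.

\subsection{}
The proof of (1) in \cite{BZ2} rests on Huang's description of Hopf Ore
extensions \cite{Hu}, Noether's theorem on invariants, the ascent of maximal
orders along Ore extensions, and trace rings of prime PI rings. Part (2) is
obtained there by a separate argument, either from theorems of Chuang--Lee and
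Kharchenko on skew derivations, or from a filtration of $H$ and Etingof's
theorem on PI-degrees of filtered deformations \cite{Et}. The antipode is
treated with the homological $S^4$ formula. We know of no other proof; for
recent related work on the PI property see \cite{BL,GG}.

None of these results is assumed here. Parts (1) and (2) and the statement about
$S$ are proved from the basic properties of Ore extensions, Ore localization and
commutative integral dependence. For $\nu$ we quote, as Brown and Zhang do, the
general result which provides this automorphism and expresses it through $S$
(see \S\ref{secnak}).

Several of our ingredients are borrowed. Lemma \ref{order}, and the commutative
subalgebra in the proof of Theorem \ref{free}, are adapted from
\cite[Proposition 1.4 and Lemma 2.2]{BZ2}. Proposition \ref{hopf} is known from
\cite{Pa,BOZZ,Hu}, and we only supply a short proof. Leading terms are used as
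in \cite{KW}, and Lemma \ref{closed} is a version of the familiar argument that
lifts the maximal order property from an associated graded ring \cite{VV}. The
factorization in Proposition \ref{key} is Wedderburn's \cite{We},
\cite[\S16]{La}, and its use together with a valuation is a known technique
for finite dimensional division algebras, see \cite{Wa}. The closest relative of
Theorem \ref{main2} is Etingof's proof in \cite{Et} that, for a PI deformation
of a field, the field is purely inseparable over the reduction of the center.

\subsection{}
Section 1 reduces matters to a triangularity condition on the Ore automorphisms.
Section 2, in which no Hopf structure appears, constructs the central elements.
The PI-degree and the two orders are read off in Section 3.

\section{Preliminaries}

\subsection{Definitions and notation}
Throughout, $H$ is an iterated Ore extension
$$\Bbbk=H_0\subset H_1\subset\dots\subset H_n=H,\qquad
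H_i=H_{i-1}[x_i;\sigma_i,\delta_i].$$
Here $\sigma_i$ is a $\Bbbk$-algebra automorphism of $H_{i-1}$, $\delta_i$ is a
$\Bbbk$-linear $\sigma_i$-derivation, and $x_ia=\sigma_i(a)x_i+\delta_i(a)$ for
$a\in H_{i-1}$. We use the following standard facts
\cite[Chapters 1 and 2]{MR}. The algebra $H$ is a noetherian domain whose units
are scalars. The monomials $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, for
$\alpha\in\mathbb N^n$, form a basis. There is a quotient division ring $Q$, and
any finite subset of $Q$ has a common left denominator in $H$.

\begin{definition}\label{def}
\begin{enumerate}
\item[(1)] $H$ is an \emph{$n$-step IHOE} if it is a Hopf algebra
$(H,\Delta,\epsilon,S)$ in which every $H_i$ is a Hopf subalgebra.
\item[(2)] An algebra endomorphism $\tau$ of $H_i$ is \emph{unitriangular} if
$\tau(x_j)\in x_j+H_{j-1}$ for $1\leq j\leq i$. We call $H$ \emph{unitriangular}
if every $\sigma_i$ is.
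\end{enumerate}
\end{definition}

A unitriangular endomorphism maps each $H_j$ into itself, so composites of such
maps are unitriangular.

\begin{lemma}\label{order}
If a unitriangular endomorphism $\tau$ of $H$ is the identity on $H_r$, then
$\tau^{p^{n-r}}=\id$.
\end{lemma}

\begin{proof}
If $r<n$, write $\tau(x_{r+1})=x_{r+1}+a$ with $a\in H_r$. Then
$\tau^p(x_{r+1})=x_{r+1}+pa=x_{r+1}$, so $\tau^p$ is the identity on $H_{r+1}$.
Now repeat.
\end{proof}

\subsection{IHOEs are unitriangular}
If $H$ is a Hopf algebra and $\chi:H\to\Bbbk$ is an algebra map, then
$(\chi\otimes\id)\Delta$ is called a \emph{left winding automorphism} of $H$.

\begin{proposition}\label{hopf}
Let $H$ be an IHOE.
\begin{enumerate}
\item[(1)] $\Delta(x_i)\in x_i\otimes1+1\otimes x_i+H_{i-1}\otimes H_{i-1}$ for
all $i$.
\item[(2)] $S^2$ and all left winding automorphisms of $H$ are unitriangular,
and $S^2(x_1)=x_1$.
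\item[(3)] $H$ is unitriangular.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $i=n$. Write $H=A[x;\sigma,\delta]$ with $A=H_{n-1}$, and
put $B=A\otimes H$, $X=x\otimes1$ and $Y=\Delta(x)$. Then
$H\otimes H=B[X;\sigma\otimes\id,\delta\otimes\id]$. Also $B$ is an iterated Ore
extension of $\Bbbk$, hence a domain whose units are scalars. The antipode axiom
gives
$$X=\sum\Delta(x_{(1)})\,(1\otimes S(x_{(2)})).$$
Since $H=\sum_j x^jA$ and $\Delta(A)\subseteq B$, it follows that
$X=\sum_{j=0}^mY^jb_j$ with $b_j\in B$ and $b_m\neq0$. Thus $Y\notin B$, and
comparing degrees in $X$ gives $1=m\deg_XY$. So $m=1$ and $Y=Xu+b$, where
$u,b\in B$ and $ub_1=1$. Hence $u$ is a scalar, and applying
$\id\otimes\epsilon$ to $Y$ shows that $u=1$. That is,
$$\Delta(x)\in x\otimes1+A\otimes H.$$
The mirror image argument, starting from
$1\otimes x=\sum(S(x_{(1)})\otimes1)\Delta(x_{(2)})$, gives
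$\Delta(x)\in1\otimes x+H\otimes A$. So $\Delta(x)-x\otimes1-1\otimes x$ lies in
$(A\otimes H)\cap(H\otimes A)=A\otimes A$.

\noindent
(2) For winding automorphisms, apply $\chi\otimes\id$ to (1). The antipode axiom
and (1) give $S(x_i)\in-x_i+H_{i-1}$, so $S^2$ is unitriangular. For $i=1$ we
have $S(x_1)=\lambda-x_1$ with $\lambda\in\Bbbk$, whence $S^2(x_1)=x_1$.

\noindent
(3) Again it suffices to treat $\sigma=\sigma_n$. Apply $\Delta$ to
$xa=\sigma(a)x+\delta(a)$, for $a\in A$. As $Y\in X+B$, comparing left
coefficients of $X$ yields $(\sigma\otimes\id)\Delta(a)=\Delta(\sigma(a))$.
Applying $\epsilon\otimes\id$ we get $\sigma=(\epsilon\sigma\otimes\id)\Delta$,
which is unitriangular by (2) for the IHOE $A$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

In this section $H$ is any unitriangular iterated Ore extension.

\subsection{Leading terms}
Order $\mathbb Z^n$ by declaring $\alpha<\beta$ when the last nonzero entry of
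$\beta-\alpha$ is positive. This order is compatible with addition, and it
well-orders $\mathbb N^n$. Let $\xi_1,\dots,\xi_n$ be commuting indeterminates.
If $\lambda x^\alpha$ is the largest nonzero term of $h\in H\setminus\{0\}$, we
call $\LT(h)=\lambda\xi^\alpha$ the \emph{leading term} of $h$, and
$\exp(h)=\alpha$ its \emph{exponent}.

\begin{lemma}\label{mult}
For nonzero $a,b\in H$ and any unitriangular endomorphism $\tau$ of $H$, we have
$\LT(ab)=\LT(a)\LT(b)$ and $\LT(\tau(a))=\LT(a)$.
\end{lemma}

\begin{proof}
The first formula implies the second: $\LT(\tau(x_j))=\xi_j$ for all $j$, so
$\LT(\tau(x^\alpha))=\xi^\alpha$ for all $\alpha$. For the first, use induction on
$n$. Let $a'x_n^r$ and $b'x_n^s$ be the top terms of $a$ and $b$ as polynomials
in $x_n$ over $H_{n-1}$. The top term of $ab$ is $a'\sigma_n^r(b')x_n^{r+s}$, and
$\LT(a'\sigma_n^r(b'))=\LT(a')\LT(b')$ by the two formulas for $H_{n-1}$.
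\end{proof}

Since $Q^\times$ is the group of fractions of the Ore monoid $H\setminus\{0\}$,
the rule $\LT(a^{-1}b)=\LT(b)/\LT(a)$ extends $\LT$ to a homomorphism from
$Q^\times$ to the \emph{abelian} group
$\{\lambda\xi^\alpha:\lambda\in\Bbbk^\times,\ \alpha\in\mathbb Z^n\}$. We extend
$\exp$ accordingly. The following rules hold in $Q^\times$.
\begin{enumerate}
\item[(L1)] Conjugate elements have the same leading term.
\item[(L2)] If $q\neq q'$ and $\LT(q)=\LT(q')$, then $\exp(q-q')<\exp(q)$.
\item[(L3)] If $p\nmid N$, a sum of $N$ elements with the same leading term
$\ell$ is nonzero and has leading term $N\ell$.
\end{enumerate}
Indeed (L1) holds because the target is abelian. Rules (L2) and (L3) are clear
in $H$, and pass to $Q$ on multiplying by a common denominator.

\begin{lemma}\label{basis}
Let $u_1,\dots,u_n\in H$ commute pairwise, with $\LT(u_i)=\xi_i^{d_i}$ and
$d_i\geq1$. Then $\Bbbk[u_1,\dots,u_n]$ is a polynomial algebra, over which $H$
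is a free left module of rank $d_1\cdots d_n$.
\end{lemma}

\begin{proof}
Consider the elements $u^\beta x^\alpha$ with $\beta\in\mathbb N^n$ and
$0\leq\alpha_i<d_i$. Each member of $\mathbb N^n$ is the exponent of exactly one
of them. As $\mathbb N^n$ is well-ordered, they form a $\Bbbk$-basis of $H$.
\end{proof}

\begin{lemma}\label{closed}
If $c\in Z(Q)$ is a root of a monic polynomial with coefficients in $H$, then
$c\in Z(H)$.
\end{lemma}

\begin{proof}
For some $d$, the sum $T=H+cH+\dots+c^{d}H$ is a ring containing $c$. Choose
$0\neq a\in H$ with $aT\subseteq H$. If $0\neq q\in T$, then
$\exp(a)+j\exp(q)=\exp(aq^j)\in\mathbb N^n$ for all $j\geq0$, so
$\exp(q)\in\mathbb N^n$. If $T\neq H$, we can therefore choose
$q\in T\setminus H$ of least exponent, say with $\LT(q)=\lambda\xi^\alpha$. But
$q-\lambda x^\alpha\in T\setminus H$ has smaller exponent by (L2). Hence $T=H$.
\end{proof}

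\subsection{Construction of central elements}
The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Suppose that $H$ is a finite left module over a commutative subalgebra $R$. Then
for every nonzero $h\in H$ there are $e\geq0$ and $0\neq z\in Z(H)$ with
$\LT(z)=\LT(h)^{p^e}$.
\end{proposition}

\begin{proof}
Let $t$ be a central indeterminate, and make $Q$ a left $Q[t]$-module by
$$\Big(\sum q_jt^j\Big)\cdot r=\sum q_j\,r\,h^j.$$
By division with remainder, the annihilator of a nonzero $r\in Q$ is
$Q[t](t-rhr^{-1})$. Let $I$ be the annihilator of the subset $H$ of $Q$. It is a
left ideal of $Q[t]$, and $Ia\subseteq I$ for all $a\in H$. Right multiplication
by $h$ is an endomorphism of the finite $R$-module $H$, so by the
Cayley--Hamilton theorem $I$ contains a monic polynomial $f\in R[t]$.

\smallskip\noindent
{\bf Step 1:} \emph{A generator of $I$.} Among all products
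\begin{equation}\label{E}\tag{E2.4.1}
\mu=(t-h_m)\cdots(t-h_1),\qquad h_1,\dots,h_m\text{ conjugate to $h$ in $Q$},
\end{equation}
such that $I\subseteq Q[t]\mu$, choose one with $m$ maximal. This is possible
because the empty product qualifies and $m\leq\deg f$. Suppose that
$r=\mu\cdot a\neq0$ for some $a\in H$. Whenever $g\mu\in I$ we have $g\cdot r=0$.
Thus $I\subseteq Q[t](t-rhr^{-1})\mu$, contradicting maximality. So $\mu\in I$,
and in particular $m\geq1$.

\smallskip\noindent
{\bf Step 2:} \emph{The coefficients of $\mu$ lie in $Z(H)$.} For $a\in H$, the
element $a\mu-\mu a$ of $I=Q[t]\mu$ has degree less than $m$, so it is zero.
Hence $\mu\in Z(Q)[t]$. Now $f$ and $\mu$ both have coefficients in the
commutative subfield $L$ of $Q$ generated by $R$ and $Z(Q)$. Since
$f\in Q[t]\mu$, uniqueness of division with remainder shows that $\mu$ divides
$f$ in $L[t]$. The roots of $\mu$ in an algebraic closure of $L$ are thus roots of
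$f$, and so are integral over $R$. Therefore the coefficients of $\mu$ are
integral over $R$, and Lemma \ref{closed} puts them in $Z(H)$.

\smallskip\noindent
{\bf Step 3:} \emph{Choice of a coefficient.} Let $s=p^e$ be the largest power of
$p$ dividing $m$. By \eqref{E}, the coefficient of $t^{m-s}$ in $\mu$ is, up to
sign,
$$c=\sum_{j_1>\dots>j_s}h_{j_1}\cdots h_{j_s}.$$
By (L1), each of the $\binom ms$ summands has leading term $\LT(h)^s$. Since
$(1+t)^m=(1+t^s)^{m/s}$ in characteristic $p$, we have
$\binom ms\equiv m/s\not\equiv0\pmod p$. By (L3), $z=\binom ms^{-1}c$ is as
required.
\end{proof}

\begin{theorem}\label{free}
Let $H$ be a unitriangular iterated Ore extension. There are
$z_1,\dots,z_n\in Z(H)$ with $\LT(z_i)=\xi_i^{p^{e_i}}$ for some $e_i\geq0$. The
subalgebra $P=\Bbbk[z_1,\dots,z_n]$ is a polynomial algebra, and $H$ is a free
$P$-module of rank $p^{e_1+\dots+e_n}$.
\end{theorem}

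\begin{proof}
By Lemma \ref{basis} it suffices to find the $z_i$. We use induction on $n$, the
case $n=0$ being trivial. Write $H=A[x_n;\sigma,\delta]$ with $A=H_{n-1}$, and let
$y_1,\dots,y_{n-1}\in Z(A)$ be given by the induction hypothesis. By Lemma
\ref{order}, $\sigma$ has finite order $N$. The element
$$v_i=y_i\,\sigma(y_i)\cdots\sigma^{N-1}(y_i)$$
is central in $A$ and fixed by $\sigma$, so
$\delta(v_i^p)=pv_i^{p-1}\delta(v_i)=0$. Hence $v_1^p,\dots,v_{n-1}^p,x_n$ commute
pairwise. By Lemma \ref{mult}, their leading terms are positive powers of
$\xi_1,\dots,\xi_n$ respectively. So, by Lemma \ref{basis}, $H$ is a finite left
module over the commutative algebra they generate. Now apply Proposition
\ref{key} to $h=x_1,\dots,x_n$.
\end{proof}

Together with Proposition \ref{hopf}(3), this proves Theorem \ref{main2}.

\begin{corollary}\label{center}
If $H$ is unitriangular, in particular if it is an IHOE, then $Z(H)$ is an affine
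normal domain and $H$ is a finite $Z(H)$-module.
\end{corollary}

\begin{proof}
We have $P\subseteq Z(H)\subseteq H$, where $H$ is a finite module over the affine
noetherian algebra $P$. So $H$ is finite over $Z(H)$, and $Z(H)$ is finite over
$P$, hence affine. The fraction field of $Z(H)$ lies in $Z(Q)$, so $Z(H)$ is
normal by Lemma \ref{closed}.
\end{proof}

\begin{remark}
Brown and Zhang ask whether an IHOE is always finite over a central \emph{Hopf}
subalgebra \cite[Question 2.6]{BZ2}. Theorem \ref{free} establishes, with $P$ in
place of the Hopf center, the freeness over a polynomial algebra which they
deduce from a positive answer \cite[Proposition 8.4]{BZ2}. We do not claim that
$P$ can be chosen to be a Hopf subalgebra.
\end{remark}

\section{Numerical invariants}

\subsection{The PI-degree}
The PI-degree of a domain $H$ which is finite over its center is the integer $d$
with $d^2=\dim_{Z(Q)}Q$.

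\begin{corollary}\label{pideg}
If $H$ is unitriangular, in particular if it is an IHOE, then its PI-degree is a
power of $p$.
\end{corollary}

\begin{proof}
Let $K\subseteq Z(Q)$ be the fraction field of $P$, and let $e=e_1+\dots+e_n$. By
Theorem \ref{free}, $KH$ is a domain of dimension $p^e$ over $K$. So it is a
division ring, and equals $Q$. Hence $d^2\,[Z(Q):K]=p^e$.
\end{proof}

\subsection{The orders of $S$ and $\nu$}\label{secnak}
The Nakayama automorphism of an IHOE is supplied by two general results, valid
in every characteristic.
\begin{enumerate}
\item[(a)] An affine noetherian PI Hopf algebra is AS-Gorenstein
\cite[Theorems 0.1 and 0.2]{WZ}.
\item[(b)] A noetherian AS-Gorenstein Hopf algebra $H$ of injective dimension
$d$, with bijective antipode, has rigid dualizing complex ${}^{\nu}H^{1}[d]$,
where $\nu$ is the composite of $S^2$ with a left winding automorphism
\cite[Theorem 0.3 and Proposition 4.5]{BZ1}.
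\end{enumerate}
The twist $\nu$ is by definition the \emph{Nakayama automorphism}. It is unique up
to inner automorphisms, hence unique when all units are scalars.

\begin{theorem}\label{orders}
If $H$ is an $n$-step IHOE with $n\geq1$, then $S^{2p^{n-1}}=\id$ and
$\nu^{p^n}=\id$.
\end{theorem}

\begin{proof}
By Proposition \ref{hopf}(2), $S^2$ is unitriangular and is the identity on $H_1$.
Lemma \ref{order} with $r=1$ gives the first formula. In particular $S$ is
bijective, and $H$ is PI by Corollary \ref{center}, so (a) and (b) apply. By
Proposition \ref{hopf}(2) again, $\nu$ is a composite of two unitriangular maps.
Lemma \ref{order} with $r=0$ gives the second formula.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
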